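\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}

\begin{document}

\title{Time periodic viscosity solutions of contact Hamilton-Jacobi equations
on $\T^n$: a short proof by travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Yan and Zhao determined the periods of the non-trivial time periodic
viscosity solutions of $\partial_tw+H(\partial_xw,w)=0$ on $\T^n$, for Tonelli
Hamiltonians which decrease strictly in the unknown. We give a short proof of
their theorem under the same assumptions. Solutions with the admissible periods
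are obtained by integrating a scalar ordinary differential equation. Conversely,
by cutting one piece out of a long minimizing curve, we show that every periodic
solution is a travelling wave, whose periods can be read off from its Fourier
coefficients. Their results on fundamental periods and almost periodic solutions
follow as well.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The motivation of this paper}
The subject of this paper is the set of time periods which solutions of an
autonomous contact Hamilton-Jacobi equation on $\T^n=\R^n/\Z^n$ can have. The
answer depends on how the unknown $u$ enters the Hamiltonian. For Tonelli
Hamiltonians the following is known.
\begin{itemize}
\item Hamiltonians independent of $u$, or increasing in $u$: bounded solutions
converge as $t\to+\infty$, so periodic solutions are stationary. See Fathi
\cite{F} and Su, Wang and Yan \cite{SWY}.
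\item Hamiltonians strictly decreasing in $u$:
\begin{itemize}
\item On the circle, Wang, Yan and Zhao \cite{WYZ1} found infinitely many
non-stationary periodic solutions under a non-degeneracy condition. Xu, Yan and
Zhao \cite{XYZ} later weakened the monotonicity assumption.
\item On $\T^n$, for Hamiltonians independent of $x$, Wang, Yan and Zhao
\cite{WYZ} determined all possible periods. This is Theorem \ref{thm:1} below.
\end{itemize}
\end{itemize}

The proof in \cite{WYZ} is the only earlier one known to us. It obtains periodic
solutions as long time limits of implicit action functions, and shows them to be
non-trivial by comparison with a trigonometric subsolution. To exclude the other
periods it separates rationally independent from rationally dependent
frequencies. It uses the description of bounded solutions in \cite{WWY3}, the
minimality of translations of tori, and a long time convergence lemma.

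{\it Can the periods be found without this machinery?} We show that they can.
The only result on Hamilton-Jacobi equations which we quote is the Lax-Oleinik
formula on a finite time interval, and all frequencies are treated at once.

\subsection{Assumptions and main results}
Consider the equation
\begin{equation}\label{E}\tag{E}
\partial_tw(x,t)+H(\partial_xw(x,t),w(x,t))=0,\quad
(x,t)\in\T^n\times[0,+\infty),
\end{equation}
where $H\in C^3(\R^n\times\R)$ satisfies the assumptions of \cite{WYZ}:
\begin{itemize}
\item[\bf(H1)] the matrix $\frac{\partial^2H}{\partial p^2}(p,u)$ is everywhere
positive definite;
\item[\bf(H2)] $H(p,u)/|p|\to+\infty$ as $|p|\to+\infty$, for every $u$;
\item[\bf(H3)] $-\kappa\leqslant\frac{\partial H}{\partial u}\leqslant-\delta$
everywhere, for some constants $\kappa,\delta>0$.
\end{itemize}
Functions on $\T^n$ are regarded as $\Z^n$-periodic functions on $\R^n$. A
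\emph{solution} is a continuous function on $\T^n\times[0,+\infty)$ which
satisfies \eqref{E} in the viscosity sense for $t>0$. A time periodic solution
is \emph{non-trivial} if it is not independent of $t$.

Let $c$ be the unique number with $H(0,c)=0$, let
$\omega:=\frac{\partial H}{\partial p}(0,c)$, and put
\begin{align*}
D&:=\{|\langle k,\omega\rangle|^{-1}:k\in\Q^n,\ \langle k,\omega\rangle\neq0\},\\
\mathcal D&:=\{|\langle k,\omega\rangle|^{-1}:k\in\Z^n,\
\langle k,\omega\rangle\neq0\}.
\end{align*}
Clearing denominators, we see that for $T>0$
\begin{equation}\label{eq:D}
T\in D\iff T\langle k,\omega\rangle\in\Z\setminus\{0\}\ \text{ for some }k\in\Z^n.
\end{equation}

The next three statements are due to Wang, Yan and Zhao \cite{WYZ}. The first is
the main theorem.

\begin{theorem}\label{thm:1}
Let $T>0$. A non-trivial $T$-periodic solution of \eqref{E} exists exactly when
$T\in D$.
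\end{theorem}

\begin{theorem}\label{thm:2}
Every $T\in\mathcal D$ is the fundamental period of some non-trivial time
periodic solution of \eqref{E}.
\end{theorem}

\begin{corollary}\label{cor:1}
If some ratio $\omega_i/\omega_j$ with $\omega_j\neq0$ is irrational, then
\eqref{E} has infinitely many Bohr almost periodic solutions which are not time
periodic. Otherwise it has none.
\end{corollary}

\begin{remark}\label{re:ap}
Almost periodicity is understood uniformly in $x$: for each $\epsilon>0$, the
numbers $\tau>0$ with $\sup_{x,t}|w(x,t+\tau)-w(x,t)|\leqslant\epsilon$, called
$\epsilon$-periods, are relatively dense in $[0,+\infty)$. Such a solution is
bounded.
\end{remark}

Our contribution is the proof. Its central point is that every periodic or
almost periodic solution is a travelling wave with velocity $\omega$:
\[
w(x,t)=w(x-t\omega,0).
\]
The reason is as follows. Along a long minimizing curve $w$ is non-decreasing
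and bounded. Hence some piece of the curve, of prescribed duration $\tau$, has
small action, and its displacement is close to $\tau\omega$. Since $H$ depends
on neither $x$ nor $t$, we may delete this piece and translate the rest of the
curve to close the gap. This gives $w(x-\tau\omega,t-\tau)\leqslant w(x,t)$, and
integration over $\T^n$ turns the inequality into an equality.

Several ingredients have precedents. Monotonicity in time, exact or asymptotic,
is a classical tool for Hamiltonians independent of $u$; see Namah and
Roquejoffre \cite{NR} and Barles and Souganidis \cite{BS}. So is changing the
duration of a long minimizer at small cost; see Davini and Siconolfi \cite{DS}.
Panov \cite{P} proved convergence to travelling waves for Hamiltonians $H(p)$ on
the circle. Our use of Gronwall's inequality follows \cite[Section 3.1]{WWY1},
and the bound $w\geqslant c$, which we prove directly, is a case of
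\cite[Theorem 2]{WWY3}. From \cite{WYZ} we take the idea of looking for a
solution whose minimum set at time $0$ is $\{x:\langle k,x\rangle\in\Z\}$, and
that of forming almost periodic solutions as minima of two periodic ones. Our
explicit solutions extend the quadratic example in \cite[Section 6]{WYZ}.

Section 2 contains two standard facts, two lemmas and the travelling wave
property. Theorem \ref{thm:1}, Theorem \ref{thm:2} and Corollary \ref{cor:1} are
deduced in Sections 3, 4 and 5. Section 6 works out the quadratic case.

\section{Preliminaries}

\subsection{Two standard facts}

\noindent$\bullet$ {\bf The Lax-Oleinik formula}.
Let $L(v,u):=\sup_{p\in\R^n}\{\langle p,v\rangle-H(p,u)\}$. By convexity,
$H(p,c)\geqslant\langle p,\omega\rangle$, with equality at $p=0$. This and (H3)
give
\begin{equation}\label{eq:L}
L(\omega,c)=0,\qquad
\delta h\leqslant L(v,u+h)-L(v,u)\leqslant\kappa h\quad\text{for }h\geqslant0.
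\end{equation}

\begin{proposition}\label{pr:LO}
Let $w$ be a solution of \eqref{E} and $0\leqslant a<b$. Every absolutely
continuous curve $\gamma:[a,b]\to\R^n$ satisfies
\begin{equation}\label{eq:dom}
w(\gamma(b),b)-w(\gamma(a),a)\leqslant
\int_a^bL\big(\dot\gamma(s),w(\gamma(s),s)\big)\,ds.
\end{equation}
For each $x\in\R^n$, equality holds for some such curve with $\gamma(b)=x$.
\end{proposition}

This is the Lax-Oleinik formula for the solution $w(\cdot,a+\cdot)$, together
with the existence of a minimizer. See \cite[Theorem 1.1 and Section 4]{WWY1},
or \cite[Theorem 1 and Lemma 2.1]{NWY}. It holds for all Tonelli Hamiltonians
which are uniformly Lipschitz in $u$. A curve giving equality in \eqref{eq:dom}
is called \emph{calibrated}. It is then calibrated on each subinterval, because
both sides of \eqref{eq:dom} are additive over adjacent intervals.

\medskip
\noindent$\bullet$ {\bf Minima of classical solutions}.

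\begin{proposition}\label{pr:min}
A function $w$ which is locally the minimum of finitely many $C^1$ solutions of
$\partial_tf+H(\partial_xf,f)=0$ is a viscosity solution of this equation.
\end{proposition}

\begin{proof}
Near a point $z=(x,t)$ write $w=\min_if_i$, keeping only the $f_i$ with
$f_i(z)=w(z)$. Let $\nabla$ be the gradient in $(x,t)$. A $C^1$ function $\phi$
touching $w$ from below at $z$ touches each $f_i$ from below. So
$\nabla\phi(z)=\nabla f_i(z)$, and $\phi$ satisfies the equation at $z$. If
$\phi$ touches $w$ from above at $z$, then
$\langle\nabla\phi(z),e\rangle\geqslant\min_i\langle\nabla f_i(z),e\rangle$ for
all $e\in\R^{n+1}$. By separation, $\nabla\phi(z)$ is a convex combination of the
$\nabla f_i(z)$. Since $H$ is convex in $p$, we get
$\partial_t\phi+H(\partial_x\phi,w)\leqslant0$ at $z$.
\end{proof}

\subsection{Two key lemmas}
The first lemma provides the profile of the periodic solutions.

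\begin{lemma}\label{lem:profile}
For each $k\in\Z^n\setminus\{0\}$ there is $\psi_k\in C^1(\R)$, strictly
decreasing on $(-\infty,0]$ and strictly increasing on $[0,+\infty)$, such that
$\psi_k(0)=c$ and
\begin{equation}\label{eq:ode}
H\big(\psi_k'(y)k,\psi_k(y)\big)=\langle k,\omega\rangle\,\psi_k'(y),
\quad y\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Put $G(q,u):=H(qk,u)-q\langle k,\omega\rangle$ and $g(q):=G(q,c)$. Then
$g(0)=g'(0)=0$ and $g''>0$. For $u>c$ the function $G(\cdot,u)$ is strictly
convex, superlinear and negative at $0$. So it has exactly two zeros
$q_-(u)<0<q_+(u)$. They are simple, and hence continuous in $u$. By (H3),
\[
\delta(u-c)\leqslant g(q_\pm(u))\leqslant\kappa(u-c).
\]
The function $g$ is positive away from $0$ and grows at least linearly. Thus the
upper bound gives $q_\pm(u)\to0$ as $u\downarrow c$, and $q_\pm(u)=O(u)$ as
$u\to+\infty$. Since $g(q)=O(q^2)$ near $0$, the lower bound gives
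$1/q_\pm(u)=O((u-c)^{-1/2})$ as $u\downarrow c$. Therefore the integrals
\[
y_\pm(u):=\int_c^u\frac{dr}{q_\pm(r)}
\]
converge, and $y_+$, $y_-$ are homeomorphisms from $[c,+\infty)$ onto
$[0,+\infty)$ and $(-\infty,0]$ respectively.

Let $\psi_k$ be given on these two half-lines by the inverses of $y_+$ and
$y_-$. For $\pm y>0$ we have $\psi_k'(y)=q_\pm(\psi_k(y))$, which tends to $0$
as $y\to0$. So $\psi_k\in C^1(\R)$, $\psi_k'(0)=0$, and $G(\psi_k',\psi_k)=0$ on
$\R$. This is \eqref{eq:ode}.
\end{proof}

The second lemma is the cutting argument.

\begin{lemma}\label{lem:cut}
Let $w$ be a bounded solution of \eqref{E} and let $\tau>0$. There is a constant
$K$ with the following property. For every integer $N\geqslant1$, every
$t\geqslant N\tau$ and every $x\in\R^n$, some $d\in\R^n$ satisfies
\[
|d-\tau\omega|\leqslant\frac{K}{\sqrt N}\qquad\text{and}\qquad
w(x-d,t-\tau)\leqslant w(x,t).
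\]
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} We show that $w\geqslant c$.
Fix $(x_0,t_0)$, put $f(s):=w(x_0+s\omega,t_0+s)-c$, and suppose that $f(0)<0$.
As long as $f\leqslant0$ on $[0,s]$, \eqref{eq:dom} and \eqref{eq:L} give
\[
f(s)\leqslant f(0)+\delta\int_0^sf(r)\,dr\leqslant f(0).
\]
So $f$ has no first zero, and these inequalities hold for all $s\geqslant0$.
They imply $f(s)\leqslant(1+\delta s)f(0)\to-\infty$, which is impossible since
$w$ is bounded.

\medskip
\noindent{\bf Step 2:} We choose the piece to be deleted.
Let $M:=\sup w-c$. Take a calibrated curve $\gamma:[0,t]\to\R^n$ with
$\gamma(t)=x$, and put $u(s):=w(\gamma(s),s)$. Since $u(N\tau)-u(0)\leqslant M$,
there is $a\in\{\tau,2\tau,\dots,N\tau\}$ with $u(a)-u(a-\tau)\leqslant M/N$. Let
\[
d:=\gamma(a)-\gamma(a-\tau).
\]
As $u\geqslant c$, we have
$L(\dot\gamma,u)\geqslant L(\dot\gamma,c)\geqslant
\langle p,\dot\gamma\rangle-H(p,c)$ for each $p\in\R^n$. Integrating over
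$[a-\tau,a]$, where $\gamma$ is calibrated, we obtain
\begin{equation}\label{eq:piece}
\langle p,d\rangle-\tau H(p,c)\leqslant u(a)-u(a-\tau)\leqslant\frac MN,
\quad p\in\R^n.
\end{equation}
By Taylor's formula there is a constant $C$ such that
$H(p,c)\leqslant\langle p,\omega\rangle+C|p|^2$ for $|p|\leqslant1$. Hence
$\langle p,d-\tau\omega\rangle\leqslant(M+C\tau)/N$ whenever $|p|=1/\sqrt N$.
This proves the first assertion, with $K:=M+C\tau$.

\medskip
\noindent{\bf Step 3:} We delete the piece and close the gap. Put
\[
F(s):=w(\gamma(s)-d,s-\tau)-u(s),\quad s\in[a,t].
\]
Taking $p=0$ in \eqref{eq:piece} gives $F(a)=u(a-\tau)-u(a)\leqslant0$. Apply
\eqref{eq:dom} to the curve $r\mapsto\gamma(r+\tau)-d$ on $[a-\tau,s-\tau]$, and
subtract the corresponding equality for $\gamma$ on $[a,s]$. With
$F^+:=\max\{F,0\}$, we get from \eqref{eq:L}
\[
F(s)\leqslant F(a)+\int_a^s\big[L(\dot\gamma,u+F)-L(\dot\gamma,u)\big]\,dr
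\leqslant\kappa\int_a^sF^+(r)\,dr.
\]
Thus $F^+(s)\leqslant\kappa\int_a^sF^+(r)\,dr$, and $F^+\equiv0$ by Gronwall's
inequality. In particular $F(t)\leqslant0$, which is the second assertion.
\end{proof}

\subsection{Recurrent solutions and the linear flow on $\T^n$}

\begin{proposition}\label{pr:wave}
Let $w$ be a bounded solution of \eqref{E}. Suppose that there are times
$t_m\to+\infty$ such that, for each $t\geqslant0$,
$w(\cdot,t+t_m)\to w(\cdot,t)$ uniformly on $\T^n$. Then
$w(x,t)=w(x-t\omega,0)$ for all $x$ and all $t\geqslant0$.
\end{proposition}

\begin{proof}
Fix $x$ and $0<\tau\leqslant t$. Lemma \ref{lem:cut}, used at time $t+t_m$ with
$N=\lfloor(t+t_m)/\tau\rfloor$, gives vectors $d_m\to\tau\omega$ such that
$w(x-d_m,t-\tau+t_m)\leqslant w(x,t+t_m)$. Letting $m\to+\infty$ we find
\begin{equation}\label{eq:mono}
w(x-\tau\omega,t-\tau)\leqslant w(x,t).
\end{equation}
Hence $I(t):=\int_{\T^n}w(x,t)\,dx$ is non-decreasing on $[0,+\infty)$. Since
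$I(t_m)\to I(0)$, it is constant. The continuous function
$x\mapsto w(x,t)-w(x-t\omega,0)$ therefore has integral zero. It is non-negative
by \eqref{eq:mono} with $\tau=t$, so it vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Each implication takes one step.

\medskip
\noindent{\bf Step 1:} We construct a solution for each $T\in D$.
For $k\in\Z^n\setminus\{0\}$ define
\begin{equation}\label{eq:wk}
w_k(x,t):=\min_{j\in\Z}\psi_k\big(\langle k,x-t\omega\rangle-j\big).
\end{equation}
By \eqref{eq:ode}, each function under the minimum is a $C^1$ solution on
$\R^n\times\R$. By the monotonicity properties of $\psi_k$, only the integers $j$
within distance $1$ of $\langle k,x-t\omega\rangle$ matter, so the minimum is
locally finite. Moreover, $w_k$ depends only on $\langle k,x-t\omega\rangle$
modulo $1$, and in particular it is $\Z^n$-periodic in $x$. By Proposition
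\ref{pr:min}, $w_k$ is a solution of \eqref{E}. Lemma \ref{lem:profile} also
gives
\begin{equation}\label{eq:zero}
w_k(x,t)\geqslant c,\quad\text{with equality if and only if }
\langle k,x-t\omega\rangle\in\Z.
\end{equation}
Given $T\in D$, choose $k$ as in \eqref{eq:D}. Then $w_k$ is $T$-periodic,
because $T\langle k,\omega\rangle\in\Z$. It is non-trivial by \eqref{eq:zero},
because $\langle k,\omega\rangle\neq0$.

\medskip
\noindent{\bf Step 2:} We show that no other period occurs.
Let $w$ be a non-trivial $T$-periodic solution. It is bounded, and Proposition
\ref{pr:wave} with $t_m=mT$ gives $w(x,t)=w(x-t\omega,0)$. So its Fourier
coefficients satisfy
\[
a_k(t):=\int_{\T^n}w(x,t)e^{-2\pi i\langle k,x\rangle}\,dx
=a_k(0)\,e^{-2\pi it\langle k,\omega\rangle},\quad k\in\Z^n.
\]
A continuous function is determined by its Fourier coefficients, and $w$ depends
on $t$, so some $a_k$ is not constant. For this $k$ we have $a_k(0)\neq0$ and
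$\langle k,\omega\rangle\neq0$. Now $a_k(T)=a_k(0)$ gives
$T\langle k,\omega\rangle\in\Z\setminus\{0\}$. By \eqref{eq:D}, $T\in D$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}
Let $T=|\langle k,\omega\rangle|^{-1}$ with $k\in\Z^n$. The solution $w_k$ is
$T$-periodic. By \eqref{eq:zero}, $w_k(0,t)>c=w_k(0,0)$ for $0<t<T$, so it has no
smaller positive period. \qed

\section{Proof of Corollary \ref{cor:1}}

\noindent{\bf Step 1:} Suppose that $\omega_i/\omega_j$ is irrational. Let
$e_1,\dots,e_n$ be the standard basis of $\Z^n$, and put
\[
v_m:=\min\{w_{e_i},w_{me_j}\},\quad m=1,2,\dots.
\]
By Proposition \ref{pr:min}, $v_m$ is a solution. It has the form
$\varphi(x-t\omega)$ with $\varphi$ uniformly continuous on $\T^n$. The return
times of a linear flow on $\T^n$ to any neighborhood of $0$ are relatively
dense, so $v_m$ is almost periodic.

Let $\alpha:=|\omega_i|^{-1}$ and $\beta_m:=|m\omega_j|^{-1}$, so that
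$\alpha/\beta_m\notin\Q$. By \eqref{eq:zero},
\[
Z_m:=\{t\geqslant0:v_m(0,t)=c\}=(\alpha\Z\cup\beta_m\Z)\cap[0,+\infty).
\]
A period $T>0$ of $v_m$ would satisfy $Z_m+T\subset Z_m$, and in particular
$T\in Z_m$. But $T\in\alpha\Z$ implies $\beta_m+T\notin Z_m$, and
$T\in\beta_m\Z$ implies $\alpha+T\notin Z_m$. So $v_m$ is not periodic. The $v_m$
are distinct, since $\beta_m$ is the least element of $Z_m\setminus\alpha\Z$.

\medskip
\noindent{\bf Step 2:} Suppose that no ratio is irrational. Then
$T\omega\in\Z^n$ for some $T>0$. Let $w$ be an almost periodic solution, and let
$t_m\geqslant m$ be a $\frac1m$-period of $w$. Proposition \ref{pr:wave} gives
$w(x,t)=w(x-t\omega,0)$, so $w$ is $T$-periodic. \qed

\section{An example}
Take $H(p,u)=|p|^2+\langle\omega,p\rangle-\lambda u$ with $\lambda>0$, so that
$c=0$. Equation \eqref{eq:ode} reads $|k|^2(\psi_k')^2=\lambda\psi_k$, and the
proof of Lemma \ref{lem:profile} gives $\psi_k(y)=\lambda y^2/(4|k|^2)$. Formula
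\eqref{eq:wk} becomes
\[
w_k(x,t)=\frac{\lambda}{4|k|^2}\,
\operatorname{dist}\big(\langle k,x-t\omega\rangle,\Z\big)^2.
\]
This is the solution written in \cite[Section 6]{WYZ} as a minimum of moving
paraboloids.

\end{document}
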